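\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Limit cycles of foliations of degree at most two]
{Limit cycles of algebraic foliations of degree at most two on the real projective plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan, He and Xiao recently proved that a singular algebraic foliation of degree at most two on the real projective plane has finitely many limit cycles, and that the largest possible number is zero in degree zero, one in degree one, and at least six in degree two. We give a short proof of this result. As in their work, foliations of degree two with an invariant line are covered by Bam\'on's theorem. For all the others, we write the cycles around a singularity as positive periodic solutions of one Abel equation. Elementary calculus shows that the only singular limit of such solutions is a loop through a hyperbolic saddle of zero trace, and this case is settled directly. Six limit cycles are obtained by a first-order perturbation of a quadratic system with two centers, with a computation that can be checked by hand.
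\end{abstract}

\subjclass[2020]{34C07, 34C08, 37F75}
\keywords{Algebraic foliations, real projective plane, Abel equation, finiteness, limit cycles}

\maketitle
\tableofcontents

\section{Introduction}

The qualitative theory of planar polynomial differential equations goes back to Poincar\'e \cite{Poincare}, and the second part of Hilbert's 16th problem \cite{Hilbert} asks how many limit cycles an equation of given degree can have. Hilbert also wrote the equation in homogeneous coordinates. In that form its phase space is the real projective plane $\RP$.

A \emph{singular algebraic foliation $\F$ of degree $d$} in $\RP$ is given in each affine chart by a system
\begin{equation}\label{affine}
\dot x=p(x,y)+x\,r(x,y),\qquad \dot y=q(x,y)+y\,r(x,y)
\end{equation}
with coprime right-hand sides, where $p,q$ are real polynomials of degree at most $d$, the polynomial $r$ is homogeneous of degree $d$, and $d$ is the least integer for which this form is possible \cite{LinsNeto}. One has $r\equiv0$ exactly when the line at infinity is invariant. A \emph{cycle} is a leaf homeomorphic to a circle, and a \emph{limit cycle} is a cycle that is isolated among the cycles.

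For $d=2$ and $r\equiv0$, system \eqref{affine} is a quadratic system. Chicone and Shafer \cite{CS} proved that it has finitely many limit cycles in each bounded region, and Bam\'on \cite{Bamon} proved this for the whole plane. Examples with four limit cycles are in \cite{ChenWang,Shi}. For $d=2$ and $r\not\equiv0$, the affine systems have been studied as cubic systems with degenerate infinity, or quadratic-like cubic systems \cite{GP,LCDPY}. Cycles in $\RP$ were studied by Movasati and Vieira \cite{MV}. Recently Gan, He and Xiao \cite[Theorems 4.9, 4.11 and 4.12]{GHX} showed that \emph{a foliation of degree at most two has finitely many limit cycles, and that the maximum number is $0$ for $d=0$, is $1$ for $d=1$, and is at least $6$ for $d=2$.} Finiteness is also a case of the general theorem of \'Ecalle and Ilyashenko \cite{Ecalle,Ily91}, whose proofs are of book length (see also \cite{Yeung}). We use neither that theorem nor the uniform bound announced in \cite{OpenAI}.

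The aim of this paper is to give a short proof of the full result of \cite{GHX}. There, Bam\'on's theorem is quoted for foliations with an invariant line, and we do the same. The work lies in the remaining foliations. For these, the proof in \cite{GHX} uses convex geometry on the sphere, Hausdorff limits of convex sets, the structure of limit periodic sets, the classification of nilpotent singularities, and a non-accumulation theorem for hyperbolic and unbalanced elementary polycycles. We replace all of this by the study of monotone sequences of periodic solutions of a scalar equation
\[
ww'=A(\theta)w^2+B(\theta)w+C(\theta).
\]
The lower bound in \cite{GHX} rests on five Lyapunov constants, evaluated at a root of a sextic, and on inequalities verified by computer. We replace it by the sign changes of one explicit integral. Besides Bam\'on's theorem, we quote only textbook results: the existence of a singularity inside a closed orbit, the analyticity of the separatrices of a saddle, the Poincar\'e--Lyapunov theorem and the Poincar\'e--Pontryagin formula.

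Several of our tools are borrowed. The change of variable in Section~\ref{s:abel} is a projective form of Cherkas' transformation \cite{Cherkas}. Convexity of cycles by counting contacts with lines is classical for quadratic systems \cite{CS,Ye} and was extended to $\RP$ in \cite{GHX}. Non-accumulation to a saddle loop is known \cite{Ily85,Roussarie}; we include a short proof based on Dulac's normal form \cite{Dulac}. Quadratic reversible systems with two centers were perturbed by Yu and Han \cite{YuHan} to obtain four limit cycles, and bifurcation from the outer boundaries of their period annuli is studied in \cite{MarVil}. Our six limit cycles are distributed as five and one, as are those of \cite{GHX}.

In Section~\ref{s:abel} we reduce the cycles of a foliation of degree two to periodic solutions of an Abel equation. In Section~\ref{s:limits} we determine the singular limits of these solutions. Section~\ref{s:main} contains the three parts of the result, Theorems~\ref{t:01}, \ref{t:finite} and~\ref{t:six}.

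\section{Cycles on the real projective plane and Abel equations}\label{s:abel}

We first lift the cycles of a foliation of degree two to the sphere. We then pass to polar coordinates around a singularity.

\subsection{Homogeneous and spherical representations}

Write $X=(x,y,z)$. The foliation \eqref{affine} is the projection to $\RP$ of the homogeneous vector field
\[
F=(F_1,F_2,F_3)=\bigl(z^dp(x/z,y/z),\ z^dq(x/z,y/z),\ -r(x,y)\bigr).
\]
Projective changes of coordinates are linear changes of $X$. The singularities are the directions $X$ with $F(X)$ parallel to $X$, and they are finite in number by coprimality. For a linear form $l\neq0$, the line $\{l=0\}$ is invariant if and only if $l\circ F$ vanishes on the plane $\{l=0\}$. The lift of $\F$ to the unit sphere $\mathbb S^2$ is generated by $V=F-\langle F,X\rangle X$.

The first assertion of the following lemma is due to Movasati and Vieira \cite{MV}.

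\begin{lemma}\label{l:lift}
Let $d=2$. A cycle of $\F$ lifts to two disjoint closed orbits $\gamma$ and $-\gamma$ of $V$. Moreover, there is a singularity $O$ of $V$ such that $\gamma$ separates $O$ from $-O$.
\end{lemma}

\begin{proof}
Since $V(-X)=V(X)$, the antipodal map sends orbits to orbits and reverses their direction. If the lift were a single closed orbit, the antipodal map would be an orientation-reversing homeomorphism of it, and would therefore have a fixed point. So the lift has two components $\pm\gamma$.

Let $D$ be the component of $\mathbb S^2\setminus\gamma$ that does not contain $-\gamma$. The connected set $-\overline D$ misses $\gamma$ and contains $-\gamma$, so it misses $D$. Any singularity in the disk $D$ serves as $O$.
\end{proof}

\subsection{Reduction to an Abel equation}

Let $d=2$, and choose linear coordinates in which the singularity $O$ is $(0,0,1)$. Then $F_1$ and $F_2$ have no term in $z^2$, so
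\[
xF_2-yF_1=z\,f(x,y)+g(x,y),
\]
where $f$ is a quadratic form and $g$ is a cubic form. We write $f(\theta)$ and $g(\theta)$ for their values at $(\cos\theta,\sin\theta)$, so that
\[
f(\theta+\pi)=f(\theta),\qquad g(\theta+\pi)=-g(\theta).
\]
Put $X=\rho\,(\cos\theta,\sin\theta,u)$ with $\rho>0$. Then $(\theta,u)$ are coordinates on the cylinder $\mathbb S^2\setminus\{\pm O\}$. After division by $\rho$, the field $F$ induces the system
\begin{equation}\label{polar}
\dot\theta=f(\theta)u+g(\theta),\qquad
\dot u=F_3-u\,(F_1\cos\theta+F_2\sin\theta),
\end{equation}
where the $F_i$ are evaluated at $(\cos\theta,\sin\theta,u)$. In particular, $\dot u$ has degree at most two in $u$.

\begin{proposition}\label{p:abel}
Suppose that a closed orbit $\gamma$ of $V$ separates $O$ from $-O$. Then $f(\theta)$ has no zeros. In the coordinates $\theta$ and $w=f(\theta)u+g(\theta)$, system \eqref{polar} becomes
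\begin{equation}\label{system}
\dot\theta=w,\qquad \dot w=A(\theta)w^2+B(\theta)w+C(\theta),
\end{equation}
with $A,B,C$ analytic and $2\pi$-periodic. One of the orbits $\pm\gamma$ is the graph of a positive $2\pi$-periodic solution of
\begin{equation}\label{abel}
ww'=Aw^2+Bw+C .
\end{equation}
\end{proposition}

\begin{proof}
The map $\theta$ has degree $\pm1$ on $\gamma$. If $\dot\theta$ took both signs on $\gamma$, some regular value $\theta_0$ would have at least three preimages. The line $\theta=\theta_0$ alternately enters and leaves a disk bounded by $\gamma$, so $\dot\theta$ would alternate in sign at the successive crossings. This is impossible, since $\dot\theta$ is an affine function of $u$. Hence $\dot\theta$ does not change sign on $\gamma$.

If $\dot\theta=0$ at a point of $\gamma$, it follows that $\ddot\theta=f\dot u=0$ there. As $\dot u\ne0$ at that point, we get $f=g=0$. The line $\theta=\mathrm{const}$ through the point is then invariant and contains $\gamma$, which is absurd.

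Thus $\gamma$ is a graph over $\theta$, on which $w=\dot\theta$ has constant sign. If $f(\theta_0)=0$, the values of $w$ on $\gamma$ at $\theta_0$ and $\theta_0+\pi$ would be $g(\theta_0)$ and $-g(\theta_0)$. So $f$ has no zeros. Substituting $u=(w-g)/f$ in $\dot w=f\dot u+(f'u+g')w$ gives \eqref{system}. Finally, the antipodal map is $(\theta,w)\mapsto(\theta+\pi,-w)$, so one of $\pm\gamma$ lies in $\{w>0\}$.
\end{proof}

\section{Convexity and limits of cycles}\label{s:limits}

Throughout this section, $\F$ has degree two and \emph{no invariant line}, and we use the coordinates of Proposition~\ref{p:abel}. A \emph{positive solution} means a positive $2\pi$-periodic solution of \eqref{abel}. We compare positive solutions with projective lines, and then use the comparison to describe their limits.

\subsection{The position of a cycle relative to a line}

The plane $z=ax+by$ corresponds to the graph $w=\ell(\theta)$, where
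\[
\ell(\theta)=g(\theta)+f(\theta)(a\cos\theta+b\sin\theta).
\]
We call such a function $\ell$ a \emph{line}. It satisfies $\ell(\theta+\pi)=-\ell(\theta)$. By the choice of $a$ and $b$, one can prescribe its values at two points that are distinct modulo $\pi$, or its value and derivative at one point.

On the graph of $\ell$, the derivative of $w-\ell(\theta)$ along \eqref{system} is
\[
N_\ell=A\ell^2+B\ell+C-\ell\ell'.
\]
Since $w-\ell=f(\theta)(z-ax-by)/\rho$, we also have
\[
N_\ell(\theta)=f(\theta)\cdot(F_3-aF_1-bF_2)(\cos\theta,\ \sin\theta,\ a\cos\theta+b\sin\theta).
\]
The second factor is a quadratic form in $(\cos\theta,\sin\theta)$. It is not identically zero, because no line is invariant. Therefore
\begin{equation}\label{two}
\begin{gathered}
\text{$N_\ell$ is $\pi$-periodic and has at most two zeros}\\
\text{modulo $\pi$, counted with multiplicity.}
\end{gathered}
\end{equation}

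\begin{lemma}\label{l:convex}
Let $w$ be a positive solution and $\ell$ a line. If the set $S=\{\theta\in\R/2\pi\mathbb Z: w(\theta)<\ell(\theta)\}$ is not empty, then it is an arc that contains a zero of $N_\ell$ and contains no pair $\theta,\theta+\pi$.
\end{lemma}

\begin{proof}
The last assertion holds because $\ell>0$ on $S$. By \eqref{abel},
\[
w\,(w-\ell)'=N_\ell+\kappa\,(w-\ell),\qquad \kappa=A(w+\ell)+B-\ell'.
\]
With $\mu=\exp(-\int\kappa/w)$ this reads $\bigl(\mu(w-\ell)\bigr)'=\mu N_\ell/w$. On a component of $S$, the function $\mu(w-\ell)$ is negative and vanishes at both ends. At its minimum, $N_\ell$ changes sign from $-$ to $+$. By \eqref{two} there is at most one such point modulo $\pi$. Since $S$ contains no pair $\theta,\theta+\pi$, it has only one component.
\end{proof}

\subsection{Singular limits of positive solutions}

\begin{proposition}\label{p:limit}
Let $w_1>w_2>\cdots$ be positive solutions with $\inf_n\min w_n=0$. Then $w_n$ converges uniformly to a function $w_*$ with exactly one zero $\theta_0$ modulo $2\pi$. The point $(\theta_0,0)$ is a hyperbolic saddle of \eqref{system} with zero trace.
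\end{proposition}

\begin{proof}
By \eqref{abel}, the derivatives of $w_n^2$ are uniformly bounded. Hence $w_n$ converges uniformly to a function $w_*\geq0$, which has a zero. The function $W=w_*^2/2$ is of class $C^1$, and
\begin{equation}\label{W}
W'=Aw_*^2+Bw_*+C .
\end{equation}
A zero of $w_*$ is a minimum of $W$, so $C$ vanishes there.

\smallskip
\noindent\emph{Step 1: the zero is unique.}
We first note the following convexity property.
\begin{equation}\label{chord}
\begin{gathered}
\text{If $0<t-s<\pi$ and a line $\ell$ satisfies $w_*\le\ell$ at $s$ and at $t$,}\\
\text{then $w_*\le\ell$ on $[s,t]$.}
\end{gathered}
\end{equation}
Indeed, for $\e>0$ the function $\ell_\e=\ell+\e|f|\cos(\theta-\frac{s+t}2)$ is a line, and $w_n<\ell_\e$ at $s$ and $t$ for large $n$. By Lemma~\ref{l:convex}, $w_n<\ell_\e$ on $[s,t]$. Now let $n\to\infty$ and $\e\to0$.

Suppose that $w_*$ has two zeros, labelled so that $0<\theta_2-\theta_1\le\pi$. We show that $w_*$ equals a line $\ell$ on $(\theta_1,\theta_2)$. Then \eqref{W} gives $N_\ell=0$ on this interval, contrary to \eqref{two}.

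If $\theta_2-\theta_1<\pi$, let $\ell$ be the line that vanishes at $\theta_1$ and $\theta_2$. Then $N_\ell(\theta_i)=C(\theta_i)=0$, and by \eqref{two} there are no other zeros of $N_\ell$ modulo $\pi$. So $\ell=0<w_n$ at every zero of $N_\ell$, and Lemma~\ref{l:convex} gives $w_n\ge\ell$ everywhere. Hence $w_*\geq\ell$, and \eqref{chord} gives equality on $[\theta_1,\theta_2]$.

If $\theta_2-\theta_1=\pi$, then for $s\in(\theta_1,\theta_2)$ let $\ell_s$ be the line with $\ell_s(\theta_1)=0$ and $\ell_s(s)=w_*(s)$. It also vanishes at $\theta_2$, so $w_*\le\ell_s$ on $[\theta_1,\theta_2]$ by \eqref{chord}. For $s,t\in(\theta_1,\theta_2)$, the difference $\ell_s-\ell_t$ is therefore nonpositive at $s$ and nonnegative at $t$. It is a constant multiple of $f(\theta)\sin(\theta-\theta_1)$, so it is zero. Thus all the $\ell_s$ are the same line, and $w_*$ equals this line on $(\theta_1,\theta_2)$.

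From now on we take the unique zero to be $\theta_0=0$. The linear part of \eqref{system} at the singularity $(0,0)$ has trace $B(0)$ and determinant $-C'(0)$.

\smallskip
\noindent\emph{Step 2: $B(0)=0$.}
By \eqref{abel},
\[
\frac12\Bigl(\log(w_n^2-w_{n+1}^2)\Bigr)'=A+\frac{B}{w_n+w_{n+1}} .
\]
Hence the integral of $B/(w_n+w_{n+1})$ over a period does not depend on $n$. Outside any interval $[-\delta,\delta]$ the integrand is bounded uniformly in $n$. On the other hand,
\[
\int_{-\delta}^{\delta}\frac{d\theta}{w_n+w_{n+1}}\ \ge\ \frac12\int_{-\delta}^{\delta}\frac{d\theta}{w_n}\longrightarrow\infty,
\]
because the last integral is the time the $n$-th orbit takes to cross the strip $|\theta|\le\delta$, and its point $(0,w_n(0))$ tends to a singularity. So $B(0)=0$.

\smallskip
\noindent\emph{Step 3: $C'(0)>0$.}
Near $\theta=0$ the functions $B$, $C$ and $W$ are $O(\theta)$. So \eqref{W} gives $W'=O(\theta)$, and hence $W=O(\theta^2)$. Using \eqref{W} again, we get $W'=C+O(\theta^2)$ and
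\[
W=\tfrac12C'(0)\theta^2+O(\theta^3).
\]
As $W\geq0$, we have $C'(0)\ge0$. Suppose that $C'(0)=0$. Then $W=O(\theta^3)$, so $W'=C+O(|\theta|^{5/2})$ and
\[
W=\tfrac16C''(0)\theta^3+O(|\theta|^{7/2}).
\]
Since $W\geq0$ on both sides of $0$, this forces $C''(0)=0$. For the line with $\ell(0)=\ell'(0)=0$ we then have $N_\ell=O(\theta^3)$, contrary to \eqref{two}.
\end{proof}

\section{Finiteness and the number of limit cycles in $\RP$}\label{s:main}

We now prove the result of \cite{GHX}. We treat degrees zero and one first, then finiteness in degree two, and last the lower bound.

\subsection{Foliations of degrees zero and one}

\begin{theorem}\label{t:01}
A foliation of degree zero has no cycles. A foliation of degree one has at most one limit cycle, which can only be a projective line, and this bound is attained.
\end{theorem}

\begin{proof}
If $F$ is constant, every leaf is a line with the singular point $[F]$ removed.

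If $F$ is linear, a real eigenvector of its transpose gives an invariant line $L$. Every cycle other than $L$ lies in the chart $\RP\setminus L$, where \eqref{affine} is an affine system. A closed orbit of an affine system surrounds a singularity, and the dilations about that point carry it to nearby closed orbits. So only $L$ can be a limit cycle.

The system $\dot x=x-y$, $\dot y=x+y$ has no closed orbit in $\R^2$ and no singularity at infinity. Its line at infinity is therefore a limit cycle.
\end{proof}

\subsection{Finiteness for foliations of degree two}

We use two known theorems. The first is needed only when there is an invariant line.

\begin{theorem}[Bam\'on \cite{Bamon}]\label{t:bamon}
A quadratic vector field on $\R^2$ has finitely many limit cycles.
\end{theorem}

\begin{theorem}[Poincar\'e--Lyapunov, see {\cite[Section 3.2]{RS}}]\label{t:PL}
If an analytic vector field with linear part $\nu(\xi\partial_\xi-\eta\partial_\eta)$, $\nu\ne0$, has a formal first integral $\xi\eta+\text{(higher order terms)}$, then it has a convergent first integral of the same form.
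\end{theorem}

\begin{theorem}\label{t:finite}
A foliation of degree two in $\RP$ has finitely many limit cycles.
\end{theorem}

We first deal with the saddle loop of Proposition~\ref{p:limit}. The notation $a_n\asymp b_n$ means that $|a_n/b_n|$ stays between two positive constants.

\begin{lemma}\label{l:loop}
In the situation of Proposition~\ref{p:limit}, the graph of $w_n$ is not an isolated closed orbit when $n$ is large.
\end{lemma}

\begin{proof}
Take $\theta_0=0$. Near the saddle, choose analytic coordinates in which the separatrices are the axes:
\[
\dot\xi=\xi(\nu+\cdots),\qquad \dot\eta=\eta(-\nu+\cdots),\qquad \nu>0 .
\]
We claim that there is an analytic function $H=\xi\eta(1+\cdots)$ such that
\begin{equation}\label{normal}
\text{either}\quad \dot H=0,\qquad\text{or}\quad \dot H=H^k\phi\ \text{ with $k\ge2$ and $\phi(0)\ne0$},
\end{equation}
where $\phi$ is analytic.

The function $H=\xi\eta$ satisfies $\dot H=H\phi$ with $\phi(0)=0$. Suppose that $\dot H=H^k\phi$ with $k\geq1$ and $\phi(0)=0$. Then $\phi/\dot\xi$ is analytic on the $\xi$-axis and $\phi/\dot\eta$ is analytic on the $\eta$-axis. Let $\psi=\psi_1(\xi)+\psi_2(\eta)$ be the sum of their primitives that vanish at $0$. Then $\phi-\dot\psi$ vanishes on both axes, so it is divisible by $H$. For $\tilde H=H\exp(-H^{k-1}\psi)$, the function
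\[
\dot{\tilde H}/\tilde H=H^{k-1}(\phi-\dot\psi)-(k-1)H^{2k-2}\phi\psi
\]
is divisible by $H^k$. Hence $\dot{\tilde H}=\tilde H^{k+1}\tilde\phi$ with $\tilde\phi$ analytic. If this process stops, we have the second alternative in \eqref{normal}. If it does not, the successive functions converge to a formal first integral, because $\tilde H-H$ is divisible by $H^k$. Theorem~\ref{t:PL} then gives an analytic first integral $\xi\eta+\cdots$. It vanishes on both axes, so it has the required form. This proves the claim.

Fix a small $\delta>0$. The graph of $w_*$ lies in $\{\xi=0\}$ over $[-\delta,0]$ and in $\{\eta=0\}$ over $[0,\delta]$. So $H$ is a local coordinate on each of the transversals $\theta=\pm\delta$, and it vanishes where they meet this graph. Since $w_*>0$ on $[\delta,2\pi-\delta]$, the flow from $\theta=\delta$ to $\theta=2\pi-\delta$ is given in these coordinates by an analytic germ $R$ with $R(0)=0$ and $R'(0)\ne0$. Let $s_n$ be the value of $H$ on the $n$-th orbit at $\theta=\delta$. Then $0\neq s_n\to0$, and the value at $\theta=-\delta$ is $R(s_n)$.

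If $\dot H=0$, then $R(s_n)=s_n$ for all large $n$, so $R$ is the identity. For large $n$, all orbits near the $n$-th one are then closed, as required.

It remains to exclude the second alternative. Let $T_n$ be the time the $n$-th orbit takes from $\theta=-\delta$ to $\theta=\delta$. During this time $\log|\xi|$ grows, at a rate close to $\nu$, from $\log|s_n|+O(1)$ to $O(1)$. Hence $T_n\asymp\log(1/|s_n|)$, and integrating $\dot H/H^k=\phi$ gives
\[
\frac{R(s_n)^{1-k}-s_n^{1-k}}{k-1}=\int_0^{T_n}\phi\,dt\ \asymp\ \log\frac1{|s_n|}.
\]
The left-hand side is a fixed meromorphic function of $s_n$. So it is either bounded or grows at least like $1/|s_n|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Suppose that $\F$ has an invariant line $L$. Every cycle other than $L$ lies in the chart $\RP\setminus L$, where $r\equiv0$, and Theorem~\ref{t:bamon} applies.

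Suppose now that $\F$ has no invariant line and has infinitely many limit cycles. By Lemma~\ref{l:lift}, the lifts of infinitely many of them separate the same pair of singularities $\pm O$. By Proposition~\ref{p:abel}, they give distinct positive solutions $w_n$ of one equation \eqref{abel}. Their graphs are disjoint, so we may assume that the sequence is monotone.

If $\inf_n\min w_n=0$, the sequence is decreasing, and Lemma~\ref{l:loop} gives a contradiction. Otherwise the functions $v_n=1/w_n$ form a bounded monotone sequence of periodic solutions of
\[
v'=-Av-Bv^2-Cv^3 .
\]
They converge to a periodic solution $v_*\ge0$. The period map of this equation is analytic near $v_*(0)$ and fixes the points $v_n(0)$, so it is the identity. Again the graph of $w_n$ is not isolated for large $n$, a contradiction.
\end{proof}

\subsection{A foliation of degree two with six limit cycles}

\begin{theorem}\label{t:six}
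There is a foliation of degree two in $\RP$ with at least six limit cycles.
\end{theorem}

Let $Q(x)=(x-1)(x+4)$ and $0<\alpha\le\frac12$. Consider the system
\begin{equation}\label{example}
\begin{aligned}
\dot x&=xy+\e\,(a_0+a_3x^3),\\
\dot y&=\alpha y^2-Q(x)+\e\,y\,(a_1+a_2x+a_3x^2),
\end{aligned}
\end{equation}
which has the form \eqref{affine} with $r=\e a_3x^2$. In the half-planes $x>0$ and $x<0$, multiply it by $|x|^{-2\alpha}/x$. For $\e=0$ the result is the Hamiltonian system $\dot x=E_y$, $\dot y=-E_x$, where
\[
E=\tfrac12|x|^{-2\alpha}y^2+U(x),\qquad U'(x)=|x|^{-2\alpha}\,\frac{Q(x)}x,\qquad U(1)=U(-4)=0 .
\]
On each half-line, $U$ has one critical point, a nondegenerate minimum, and tends to $+\infty$ at both ends. So each half-plane consists of a center and the ovals $\{E=h\}$, $h>0$.

After the multiplication, the divergence of the system is $\e|x|^{-2\alpha-2}P(x)$, where
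\[
P(x)=-(1+2\alpha)a_0+a_1x+a_2x^2+(3-2\alpha)a_3x^3 .
\]
Every polynomial of degree at most three occurs in this way, so we use $\alpha$ and $P$ as parameters. By the Poincar\'e--Pontryagin formula \cite[Part II]{CL}, the increment of $E$ after one turn near the oval $\{E=h\}$ in the half-plane $\pm x>0$ is $\e M_\pm(h)+O(\e^2)$, uniformly for $h$ in compact subsets of $(0,\infty)$, where
\begin{equation}\label{M}
M_\pm(h)=\iint_{E\le h,\ \pm x>0}|x|^{-2\alpha-2}P(x)\,dx\,dy .
\end{equation}
The increment is analytic in $h$. Hence, if $M_\pm$ has opposite signs at two points, then for small $\e\ne0$ the increment has an isolated zero between them, and this zero is a limit cycle. It therefore suffices to find five sign changes of $M_+$ and one of $M_-$.

We compare the two branches of $U$, as is usual for such integrals (see \cite{GMV}). On the given half-line, let $x_1(v)<x_2(v)$ be the solutions of $U(x)=v$. Integrating \eqref{M} in $y$ and substituting $v=U(x)$ gives
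\begin{equation}\label{balance}
M_\pm(h)=2\sqrt2\int_0^h\Delta(v)\sqrt{h-v}\,dv,\qquad \Delta(v)=G(x_2(v))-G(x_1(v)),
\end{equation}
where $G=|x|^{-\alpha-2}P/U'=|x|^{\alpha-2}\,xP/Q$.

\begin{lemma}[Large ovals]\label{l:large}
Let $P$ be a cubic with leading coefficient $b>0$ and with $P(0)=-c<0$. For all large $h$:
\begin{itemize}
\item[(i)] $M_-(h)<0$;
\item[(ii)] $M_+(h)<0$ if $\alpha<\frac12$;
\item[(iii)] $M_+(h)>0$ if $\alpha=\frac12$ and $c<8b$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{balance}, it suffices to show that $\Delta(v)$ tends to infinity with the stated sign as $v\to\infty$. We have $G\sim b|x|^\alpha$ as $|x|\to\infty$, and $G\sim\frac c4|x|^{\alpha-2}x$ as $x\to0$. On the negative half-line, $G(x_2)\to-\infty$ and $G(x_1)\to+\infty$, which gives (i).

On the positive half-line, $x_2\asymp v^{1/(2-2\alpha)}$ and $x_1\asymp v^{-1/(2\alpha)}$. So $G(x_2)$ and $G(x_1)$ are positive, of orders $v^{\alpha/(2-2\alpha)}$ and $v^{(1-\alpha)/(2\alpha)}$ respectively. For $\alpha<\frac12$ the second exponent is the larger, which gives (ii). For $\alpha=\frac12$ we have $U=x+3\log x+4/x-5$. Then $x_2\sim v$ and $x_1\sim4/v$, so $\Delta\sim(b-\frac c8)\sqrt v$, which gives (iii).
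\end{proof}

\begin{lemma}[Small ovals]\label{l:small}
Let $\alpha=\frac12$, and put
\[
P_1=1,\qquad P_2=Q,\qquad P_3=(x+1)Q,\qquad P_4=(x-1)(x^2+12x+7).
\]
For $P=P_j$ one has $M_+(h)\sim(-1)^{j-1}c_jh^j$ as $h\to0$, with $c_j>0$.
\end{lemma}

\begin{proof}
For $P_1$ this follows from \eqref{M}. For the others, put
\[
G_0=G=\frac{P}{x^{1/2}Q},\qquad G_{i+1}=\frac{G_i'}{U'}=\frac{x^2G_i'}{Q},
\]
so that $\Delta^{(i)}(v)=G_i(x_2(v))-G_i(x_1(v))$. Suppose that $G_0,\dots,G_m$ are analytic at $x=1$ and that $G_m'(1)\ne0$. Then $\Delta,\dots,\Delta^{(m)}$ tend to $0$ as $v\to0$, and $\Delta^{(m)}$ is asymptotic to a positive multiple of $G_m'(1)\sqrt v$. By \eqref{balance}, $M_+$ is asymptotic to a positive multiple of $G_m'(1)h^{m+2}$.

For $P_2$ we have $G_0=x^{-1/2}$, so $G_0'(1)<0$. For $P_3$ we have
\[
G_0=x^{1/2}+x^{-1/2},\qquad G_1=\frac{x^{1/2}}{2(x+4)},\qquad G_1'(1)=\frac3{100}>0 .
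\]
For $P_4$ we have
\begin{align*}
G_0&=\frac{x^2+12x+7}{x^{1/2}(x+4)},&
G_0'&=\frac{(x-1)(x^2+x+28)}{2x^{3/2}(x+4)^2},\\
G_1&=\frac{x^{1/2}(x^2+x+28)}{2(x+4)^3},&
G_1'&=-\frac{(x-1)(x^2-16x+112)}{4x^{1/2}(x+4)^4},\\
G_2&=-\frac{x^{3/2}(x^2-16x+112)}{4(x+4)^5},&
\frac{G_2'(1)}{G_2(1)}&=\frac32-\frac{14}{97}-1>0 .
\end{align*}
Since $G_2(1)<0$, it follows that $G_2'(1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:six}]
Start with $\alpha=\frac12$ and $P=P_4$, for which $b=1$, $c=7$ and $P(-4)=125$. By Lemmas~\ref{l:small} and~\ref{l:large}(iii), there are $h_4<h_5$ with $M_+(h_4)<0<M_+(h_5)$.

Add to $P$, in turn, small positive multiples of $P_3$, $P_2$ and $P_1$. Each multiple is taken so small that the signs already obtained persist, together with the inequalities $b>0$, $c>0$ and $P(-4)>0$. Since $M_+$ is linear in $P$, Lemma~\ref{l:small} shows that each addition reverses the sign of $M_+$ near $h=0$. We obtain $0<h_1<\dots<h_5$ at which $M_+$ has the signs $+,-,+,-,+$.

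Now fix $P$ and decrease $\alpha$ slightly. The five signs persist by continuity, and Lemma~\ref{l:large}(ii) gives $h_6>h_5$ with $M_+(h_6)<0$. So $M_+$ changes sign five times. The function $M_-$ is positive for small $h$ by \eqref{M}, since $P(-4)>0$, and it is negative for large $h$ by Lemma~\ref{l:large}(i).

Hence, for small $\e\neq0$, system \eqref{example} has at least five limit cycles in $x>0$ and at least one in $x<0$. The foliation it defines, after removal of any common factor, has degree at most two. By Theorem~\ref{t:01} its degree is exactly two.
\end{proof}

\end{document}
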